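# Streaming Decidability of Boolean CSPs in Binary and Keyed Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the one-pass space needed to decide a Boolean constraint satisfaction problem (CSP) under deletions. In a *binary* stream, each constraint is present at most once. In a *keyed* stream, several copies may be present, but each carries a key, and a deletion names the copy it removes. Bandekar, Sharma, and Velusamy characterized the strict-turnstile model, in which copies are anonymous, by the integer capturing degree. They left binary streams open, even for $k$-XOR.

We show that a different parameter appears: the *modular capturing degree* $d$, the least degree at which polynomials modulo an integer separate each unsatisfying tuple from the relation. For every nontrivial Boolean language of arity $k$, keyed streams with a sufficiently large polynomial key range have space complexity $\widetilde\Theta(n^d)$. For binary streams we prove the bounds $\widetilde O(n^d)$ and $\Omega(n^{dk/(k+d)})$, and the upper bound is tight once the language is padded with $d$ dummy coordinates. This gives a dichotomy for binary streams: the complexity is $\widetilde\Theta(n)$ if $d=1$ and $\Omega(n^{6/5})$ otherwise. In particular, $k$-XOR takes $\widetilde\Theta(n)$ space for every $k$.

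The lower bounds hold against all algorithms, although the general equivalence between streaming and linear sketching fails for binary streams. We bound a communication game with constant multiplicities directly, and then show that keys can simulate those multiplicities. The first step also proves the known strict-turnstile lower bound for constant multiplicities. The upper bound comes from a sketch that recovers a generating subset of any dynamic set drawn from polynomially many vectors in $\mathbb Z_m^D$, using $\widetilde O(D)$ bits.

## 1 Introduction

A Boolean *constraint language* $\Gamma$ is a finite set of relations $R\subseteq\{0,1\}^k$. An instance of $\mathsf{CSP}(\Gamma)$ applies these relations to tuples of $n$ variables and asks whether one assignment satisfies all the resulting constraints. We assume that $k\ge2$ and that every relation is nonempty and proper. We call $\Gamma$ *nontrivial* if neither constant tuple lies in all its relations. The language is fixed, and $\widetilde O$ and $\widetilde\Theta$ hide polylogarithmic factors.

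**Insertion-only streams.** Without deletions, the one-pass space complexity is determined by *non-redundancy*, the size of the largest instance in which no constraint is implied by the others [SV26, BPSV26].

**Turnstile streams.** A strict-turnstile stream inserts and deletes copies of constraints while keeping multiplicities nonnegative. Bandekar, Sharma, and Velusamy [BSV26] showed that the space complexity is then $\widetilde\Theta(n^{\deg_{\mathbb Z}(\Gamma)})$. Here $\deg_{\mathbb Z}(\Gamma)$ is the least degree at which every relation is the Boolean zero set of an integer polynomial. Their lower bound passes through linear sketches and needs polynomially large multiplicities.

**Binary and keyed streams.** The usual model of dynamic graph streams has multiplicities zero and one. Databases do allow equal records, but they distinguish them by keys. Both situations are covered by *$K$-keyed streams*. An update inserts or deletes a pair $(C,\kappa)$, where $C$ is a constraint and $\kappa\in[K]$, and every pair has multiplicity zero or one at all times. A constraint is *active* if it is present with some key. The case $K=1$ is a *binary stream*.

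The authors of [BSV26] asked for the complexity of $k$-XOR in binary streams and for a classification of Boolean relations. For $k$-XOR the known bounds were $\Omega(n)$ and $\widetilde O(n^2)$ [Kuc25]. Their lower-bound method does not apply, because binary streams admit algorithms far more efficient than any linear sketch [KP20]. This raises the following question.

> *Which parameter governs the cost of deletions when copies of a constraint cannot be confused with one another?*

### 1.1 Our results

An integer polynomial $p$ *captures* a tuple $b\notin R$ *modulo $m$* if $p\equiv0\pmod m$ on $R$ and $p(b)\not\equiv0\pmod m$. The *modular capturing degree* $\deg_{\rm mod}(R)$ is the least $d$ such that every $b\notin R$ is captured, modulo some $m\ge2$, by a polynomial of degree at most $d$. Put $\deg_{\rm mod}(\Gamma)=\max_{R\in\Gamma}\deg_{\rm mod}(R)$. Then $1\le\deg_{\rm mod}(\Gamma)\le\deg_{\mathbb Z}(\Gamma)\le k$.

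In the following theorems, $\Gamma$ is nontrivial and $d=\deg_{\rm mod}(\Gamma)$. Algorithms are randomized, make one pass, and err with probability at most $1/3$.

**Theorem 1.1 (Keyed streams).** *For $n^d\le K\le n^{O(1)}$, deciding $\mathsf{CSP}(\Gamma)$ on $K$-keyed streams takes $\widetilde O(n^d)$ bits and requires $\Omega(n^d)$ bits. The algorithm also recovers $O(n^d)$ active constraints with the same satisfying assignments as the final instance.*

**Theorem 1.2 (Binary streams).** *On binary streams, the following hold.*

1. *Deciding $\mathsf{CSP}(\Gamma)$ takes $\widetilde O(n^d)$ bits and requires $\Omega(n^{dk/(k+d)})$ bits.*
2. *If $d=1$, the complexity is $\widetilde\Theta(n)$. If $d\ge2$, it is $\Omega(n^{6/5})$.*
3. *After every relation is padded with $d$ dummy coordinates, the complexity is $\widetilde\Theta(n^d)$.*

For $k$-XOR with literals we have $d=1$, so its complexity in binary streams is $\widetilde\Theta(n)$. Its strict-turnstile complexity is $\widetilde\Theta(n^{\lceil k/2\rceil})$ [BSV26].

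Deletions can nevertheless be expensive in binary streams. Some Boolean relations have a non-integral non-redundancy exponent [BCG+26], whereas $d$ is an integer. Take such a relation, add the constant relations if needed, and pad it. By part 3, binary streams then require polynomially more space than insertion-only streams.

Our method also strengthens the lower bound of [BSV26].

**Theorem 1.3 (Constant multiplicities).** *There is a constant $\mu_\Gamma$ such that deciding $\mathsf{CSP}(\Gamma)$ requires $\Omega(n^{\deg_{\mathbb Z}(\Gamma)})$ bits, even on strict-turnstile streams of length $O(n^k)$ whose multiplicities never exceed $\mu_\Gamma$.*

One case remains unresolved. For unpadded languages with $d\ge2$, Theorem 1.2 determines the binary-stream exponent only within the factor $1+d/k\le2$. Section 6 explains the obstacle.

### 1.2 Related work

Capturing polynomials modulo an integer come from the work of Jansen and Pieterse [JP19] and Chen, Jansen, and Pieterse [CJP20] on kernelization. The case $d=1$ is the *balancedness* condition of [CJP20]. Selection polynomials, their duality with capturing polynomials, and the grid of constraints used in Section 4 are due to [BSV26]. Lemma 3.2 is an integral version of their duality.

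Turnstile lower bounds are often transferred from linear sketches [LNW14, AHLW16, HLY19, JLY26]. We use none of these transfer theorems, although our game shares their use of players with independent inputs. Dark and Konrad [DK20] avoided such a transfer for matching by a two-party reduction. Our simulation of multiplicities adapts the cut-and-paste argument for set disjointness [Raz92, BJKS04].

Our sketch extends the spanning-forest guarantee of Ahn, Guha, and McGregor [AGM12] from incidence vectors to arbitrary vectors, with worse logarithmic factors and exponential decoding time. It draws on sampling by strength [BK96, Kar98, KPS24] and on the coarse-to-fine decoding of [KLMMS17].

### 1.3 Organization

Section 2 outlines the ideas, and Section 3 gives preliminaries. Sections 4 and 5 prove the lower and upper bounds. Section 6 treats larger domains and the remaining gap.

## 2 Technical Overview

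### 2.1 Upper Bound

For $k$-XOR, it suffices to recover a basis of the active equations over $\mathbb F_2$. We subsample the possible equations and maintain a few random subset sums of the sampled active ones. Each sum costs $O(n)$ bits.

Suppose the sampled active equations are independent. An alternative sample of no larger size that omits $u$ of them agrees with one sum with probability at most $2^{-u}$. There are only $n^{O(u)}$ such alternatives, so $O(\log n)$ sums identify the sample.

Dense clusters of low rank defeat this argument. We therefore begin at a small sampling rate, find the densest part, factor it out, and double the rate. We cannot simply factor out everything recovered, since doing so can create new dense clusters. Lemma 5.5 selects a suitable subspace from logarithmically many independent samples.

### 2.2 Lower Bound

Let $R\subseteq\{0,1\}^9$ consist of the five non-identity $3\times3$ permutation matrices. The identity matrix is the sum of the three transposition matrices minus the two 3-cycles. Thus no linear polynomial captures it modulo any integer, and one checks that $d=2$.

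Such an integral dependency yields a polynomial of degree $k-d$ that equals **one** at an unsatisfying tuple and zero at all other unsatisfying tuples. For 3-XOR the analogous linear polynomial, $z_1+z_2+z_3-1$, takes the value two. This is the difference between the two capturing degrees: a constraint left with multiplicity one is legal in a binary stream, and one left with multiplicity two is not.

**A game with constant multiplicities.** A constant number of players insert independent random vectors, and a final player deletes the violated constraints. Conditioned on the messages, the inserted vectors remain independent. We take a fresh conditional copy of a player's vector for each low-codimension subcube of the constraint grid. This lets a single entropy calculation cover all queries at once.

**From multiplicities to keys.** In this game, several players insert the same constraint. We give all their copies the same key, which makes the stream illegal, and hide that key among many decoys. Detecting the repetition is then a set-disjointness problem. An algorithm with much less memory than the number of keys behaves as it would on a legal stream.

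## 3 Preliminaries

### 3.1 Streams and algorithms

Variables may repeat within a constraint. Computation time is unrestricted, and logarithms have base two. Our upper bounds count all memory, including random seeds and decoding workspace.

For lower bounds, an $s$-bit algorithm is a machine with $2^s$ states whose transitions may depend on a free random string. We complete its transition function arbitrarily, so that it can run on any update sequence. If it tosses fresh coins, each round of our constructions receives its own independent public string. We write $\mathrm{TV}$ for total variation distance.

### 3.2 Pinning

The following is a simple form of the pinning lemma of [BPSV26].

**Lemma 3.1.** *Let $\Gamma$ be nontrivial and let $\alpha:V\to\{0,1\}$. There is a set $\mathrm{Pin}_\alpha$ of $O(|V|)$ constraints on $V\cup\{y_0,y_1\}$, each involving at most one variable of $V$, with the following property. For every instance $f$ on $V$, the instance $f\cup\mathrm{Pin}_\alpha$ is satisfiable if and only if $\alpha$ satisfies $f$.*

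*Proof.* For each $x\in V$, include all constraints on $\{x,y_0,y_1\}$ satisfied by the values $(\alpha(x),0,1)$. If $\alpha$ satisfies $f$, it extends to a solution.

Conversely, let $\gamma$ be a solution, and let $\alpha(x)=c$. The map $\varphi(c')=\gamma(y_{c'})$ sends each relation into itself. So does the map sending $c$ to $\gamma(x)$ and $1-c$ to $\gamma(y_{1-c})$. By nontriviality, neither map is constant. Hence $\varphi$ is a bijection preserving every relation, and $\gamma(x)=\varphi(c)$. Thus $\alpha$ and $\gamma$ satisfy the same constraints on $V$. ∎

### 3.3 Capturing and selection polynomials

**Lemma 3.2.** *Let $d=\deg_{\rm mod}(R)$. There are $b\notin R$ and an integer multilinear polynomial $q$ of degree at most $k-d$ such that $q(b)=1$ and $q$ vanishes at every other tuple outside $R$.*

*Proof.* Choose $b\notin R$ that no polynomial of degree less than $d$ captures modulo any integer. Let $v(z)$ list the multilinear monomials of degree less than $d$, and let $\mathcal L$ be the lattice generated by $\{v(r):r\in R\}$.

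Every nonzero element of a finitely generated abelian group has nonzero image in some $\mathbb Z_m$. If $v(b)\notin\mathcal L$, applying this to the quotient by $\mathcal L$ gives a polynomial capturing $b$, a contradiction. So there are integers $\gamma_z$, supported on $R\cup\{b\}$, with $\gamma_b=1$ and $\sum_z\gamma_zv(z)=0$.

Let $q$ be the multilinear polynomial with values $q(z)=(-1)^{|z|+|b|}\gamma_z$. By Möbius inversion, its coefficient on $\prod_{a\in T}z_a$ is
$$\pm\sum_z\gamma_z\prod_{a\notin T}(1-z_a).$$
This is an integer, and it vanishes when $k-|T|<d$. ∎

## 4 Lower bound

**Theorem 4.1 (Main lower bound).** *Let $\Gamma$ be nontrivial and let $d=\deg_{\rm mod}(\Gamma)$. For every $K\ge1$ and every integer $1\le h\le n/(2k)$, deciding $\mathsf{CSP}(\Gamma)$ on $K$-keyed streams requires*
$$\Omega\bigl(\min\{(n/h)^d,\;Kh^k\}\bigr)$$
*bits. This holds for streams of length $O(n^{k+d})$.*

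Fix $R\in\Gamma$ and $b\notin R$, and put $N=\lfloor(n-2)/(kh)\rfloor$. We use variables $x_{a,u,c}$ for $a\in[k]$, $u\in[N]$, and $c\in[h]$, together with the two pinning variables.

A *cell* is a tuple $t\in[N]^k$. A *label* is a tuple $(c_1,\dots,c_k,\kappa)\in[h]^k\times[K]$, so there are $\Lambda=Kh^k$ labels. A *slot* consists of a cell and a label. It stands for the constraint $R(x_{1,t_1,c_1},\dots,x_{k,t_k,c_k})$ with key $\kappa$. Distinct slots give distinct pairs $(C,\kappa)$, and none of these constraints is a pinning constraint.

For a query $j\in[N]^k$, let $\alpha_j$ assign $b_a$ to $x_{a,u,c}$ if $u=j_a$, and $1-b_a$ otherwise. All slots of a cell $t$ receive the same tuple $z(t,j)$, which equals $b$ exactly when $t=j$. Let
$$W_j=\{t:z(t,j)\notin R\}$$
be the set of violated cells.

**The deletion game $\mathsf G(N,P,e)$.** Players $1,\dots,P$ hold sets of cells $A_1,\dots,A_P$. Bob holds $j$ and sets $B_1,\dots,B_P\subseteq W_j$. They are promised that
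$$f=\sum_i\mathbf 1_{A_i}-\sum_i\mathbf 1_{B_i}$$
vanishes on $W_j\setminus\{j\}$ and satisfies $f_j\in\{0,e\}$. Using public randomness, each player sends one message to the next, and player $P$ sends to Bob. Bob must decide whether $f_j=0$.

Theorem 4.1 follows from two statements.

**Theorem 4.2 (The game is hard).** *Suppose an integer polynomial $q$ of degree at most $k-d$ satisfies $q(b)=e\ge1$ and vanishes at all other tuples outside $R$. There is a constant $P$ such that every protocol for $\mathsf G(N,P,e)$ with error at most $0.4$ has a message of $\Omega(N^d)$ bits.*

**Theorem 4.3 (Keys simulate multiplicities).** *For every $P$ there is a constant $c_P>0$ with the following property. If an $s$-bit algorithm decides $\mathsf{CSP}(\Gamma)$ on $K$-keyed streams of length $O_P(N^ks+n)$, and $1\le s\le c_P\Lambda$, then $\mathsf G(N,P,1)$ has a protocol with $s$-bit messages and error at most $0.4$.*

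*Proof of Theorem 4.1.* Choose $R$ of modular capturing degree $d$, and take $b$ and $q$ from Lemma 3.2. Take $P$ from Theorem 4.2. We may assume $1\le s\le n^d$. Either $s>c_P\Lambda$, or the two theorems give $s=\Omega(N^d)$. ∎

### 4.1 Hardness of the deletion game

*Proof of Theorem 4.2.* The $a$-th entry of $z(t,j)$ is an integer affine function of $\mathbf 1[t_a=j_a]$. Hence there are integer constants $c_T$ with
$$q(z(t,j))=\sum_{T\in\mathcal T}c_T\,\mathbf 1[t_T=j_T],\qquad \mathcal T=\{T\subseteq[k]:|T|\le k-d\}.\tag{4.1}$$
Put $L=|\mathcal T|$, $\mu=100\sum_T|c_T|$, and $P=L(e+\mu)$. Suppose the messages have at most $s$ bits.

**The inputs.** Independently for each $T\in\mathcal T$, draw $S_T$ uniformly from $\{e,\dots,e+\mu-1\}^{[N]^k}$. A group of $e+\mu$ consecutive players holds its level sets $\{t:S_T(t)\ge c\}$, for $c\in[e+\mu]$.

Let $\omega$ be the public randomness, and let $\Pi$ list the last message of each group. Then $H(\Pi)\le Ls$. Fixing $\omega$ and $\Pi$ imposes a separate condition on each $S_T$, so these vectors remain independent.

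**Conditional copies.** For each $T$ and each $u\in[N]^T$, draw $S_{T,u}$ from the conditional law of $S_T$ given $(\omega,\Pi)$. Make these draws conditionally independent. Let $X\in\{0,1\}^{[N]^k}$ be uniform and independent of everything so far. Define
$$Y_{T,u}(t)=S_{T,u}(t)-c_TX_t\,\mathbf 1[t_T=u],$$
and let $Y$ be the collection of all these vectors. We bound $I(X;Y\mid\omega,\Pi)$ from both sides.

**Bob recovers every coordinate.** Fix $j$. The tuple $(\omega,\Pi,(S_{T,j_T})_T)$ has the same law as $(\omega,\Pi,(S_T)_T)$. We may therefore regard the $S_{T,j_T}$ as the players' inputs. By (4.1),
$$\sum_TY_{T,j_T}(t)=\sum_TS_{T,j_T}(t)-q(z(t,j))X_t.$$
On $W_j$ this sum lies in $\{0,\dots,P\}$. Give Bob its level sets on $W_j$ as $B_1,\dots,B_P$. The promise then holds with $f_j=eX_j$, and the entire input is independent of $\omega$.

Bob's answer is a function of $(\omega,\Pi,Y)$, and it gives $X_j$ with probability at least $0.6$. Fano's inequality yields $I(X_j;Y\mid\omega,\Pi)\ge0.029$. The coordinates of $X$ are independent, so
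$$I(X;Y\mid\omega,\Pi)\ge0.029\,N^k.\tag{4.2}$$

**The copies reveal little.** The $Y_{T,u}$ are independent given $(X,\omega,\Pi)$. Therefore
$$I(X;Y\mid\omega,\Pi)\le\sum_{T,u}I(X;Y_{T,u}\mid\omega,\Pi)\le\sum_{T,u}\bigl(I(X;Y_{T,u}\mid\omega)+Ls\bigr).$$
Without conditioning on $\Pi$, the vector $S_{T,u}$ is uniform. For each of the $N^{k-|T|}$ cells with $t_T=u$, the value $Y_{T,u}(t)$ reveals $X_t$ with probability $|c_T|/\mu$ and otherwise reveals nothing. Summing gives
$$I(X;Y\mid\omega,\Pi)\le0.01\,N^k+L^2sN^{k-d}.$$
Together with (4.2), this gives $s\ge0.019\,N^d/L^2$. ∎

### 4.2 Simulating multiplicities with keys

We now prove Theorem 4.3. Let $\ell=C_Ps$, where $C_P$ is a sufficiently large integer depending only on $P$.

#### 4.2.1 Reduction

The stream has $P$ insertion rounds, then $P$ deletion rounds, and then a final deletion round named $\infty$. A *kind* is a pair $p=(i,i')\in[P]\times([P]\cup\{\infty\})$.

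For each kind $p$, introduce *names* $(p,r,\sigma)$, with $0\le r\le\ell$ and $\sigma\in\{0,1\}$. Identify all the names $(p,0,1)$ with a single name $*$. For sufficiently small $c_P$, there are at most $\Lambda$ names.

Independently for each cell $t$, the public randomness chooses a uniform injection $\pi_t$ from names to labels, and uniform bits $\xi_{t,p,r}$ for $1\le r\le\ell$. The stream has two sorts of updates.

1. *Decoys.* For each $t$, each $p=(i,i')$, and each $1\le r\le\ell$, insert the slot $(t,\pi_t(p,r,\xi_{t,p,r}))$ in insertion round $i$. If $t\in W_j$, delete it in deletion round $i'$. Otherwise it stays.
2. *Real updates.* Insert $(t,\pi_t(*))$ in insertion round $i$ if $t\in A_i$. Delete it in deletion round $i'$ if $t\in B_{i'}$.

Within each round, updates are sorted by cell and label. The stream ends by inserting $\mathrm{Pin}_{\alpha_j}$ with key $1$.

Player $i$ runs the algorithm on insertion round $i$, which does not depend on $j$, and forwards its state. Bob runs the remainder. He answers $f_j=0$ if the algorithm reports satisfiable.

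#### 4.2.2 Correctness

Fix an input of the game. The stream above may be illegal, since the real updates of a cell all use one slot. We compare it with a legal stream.

In each cell, match the real deletions to distinct real insertions. A matched insertion in round $i$ and deletion in round $i'$ form a *real copy* of kind $(i,i')$. An unmatched insertion in round $i$ is a real copy of kind $(i,\infty)$. Among violated cells, only $j$ can contain an unmatched insertion. It contains exactly one when $f_j=1$, and we call that copy the *survivor*.

Move each real copy of kind $p$, other than the survivor, to the label $\pi_t(p,0,0)$. Every slot is now inserted at most once and deleted only after its insertion, so the stream is legal. At its end, the only possible active constraint violated by $\alpha_j$ is the survivor. By Lemma 3.1, Bob's answer on this stream is correct with probability at least $2/3$.

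It remains to show that moving the copies barely changes the answer. Put two cells in the same *class* if their real copies have the same kinds and both or neither lie in $W_j$. There are at most $2^{P(P+1)+1}$ classes, and a cell containing a survivor forms its own class. We move the copies one class at a time.

Fix a class $\mathcal C$, and let $\theta$ be its set of kinds. Fix the algorithm's randomness, all randomness in cells outside $\mathcal C$, and all bits belonging to kinds outside $\theta$.

For $x\in\{0,1\}^\theta$, consider the stream in which the real copy of kind $p$ uses the label $\pi_t(p,0,x_p)$ in every cell $t\in\mathcal C$. Let $\Pi$ list the algorithm's states after each of the first $2P$ rounds. Let $\mathcal P_x$ be the joint law of $\pi=(\pi_t)_{t\in\mathcal C}$ and $\Pi$. Write $\mathbf e_p$ for a unit vector, and put $\Delta=2\sqrt{Ps/\ell}$.

**Claim 4.4.** *For every $p\in\theta$, we have $\mathrm{TV}(\mathcal P_{\mathbf e_p},\mathcal P_{\mathbf 0})\le\Delta$.*

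*Proof.* For each $t\in\mathcal C$, draw a uniform injection $\pi'_t$ and uniform bits $\xi'_{t,0},\dots,\xi'_{t,\ell}$. Run the first $2P$ rounds with the injections $\pi'_t$, letting kind $p$ use the labels $\pi'_t(p,r,\xi'_{t,r})$ for $0\le r\le\ell$. All other kinds $p'\in\theta$ have $x_{p'}=0$. Call the resulting sequence of states $\Pi$.

Independently draw uniform indices $\rho_t\in\{0,\dots,\ell\}$. Given bits $\eta_t$, obtain $\pi_t$ from $\pi'_t$ by exchanging the pairs $(p,0,\cdot)$ and $(p,\rho_t,\cdot)$, and ordering the new pair $0$ so that $\pi_t(*)=\pi'_t(p,\rho_t,\eta_t)$.

During these rounds, a real copy of kind $p$ is treated exactly like a decoy of kind $p$. Since updates are sorted, only the set of labels used by this kind matters. Write $\xi'_\rho=(\xi'_{t,\rho_t})_t$. Then $(\pi,\Pi)$ has law $\mathcal P_{\mathbf e_p}$ when $\eta=\xi'_\rho$, and law $\mathcal P_{\mathbf 0}$ when $\eta=\mathbf 1-\xi'_\rho$.

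The bits of $\xi'$ are independent, and $\rho$ selects each with probability $1/(\ell+1)$. The chain rule gives
$$I(\xi'_\rho;\Pi\mid\pi',\rho)\le\frac{I(\xi';\Pi\mid\pi')}{\ell+1}\le\frac{2Ps}{\ell}.$$
By Pinsker's inequality, for either choice of $\eta$, the law of $(\pi',\rho,\Pi,\eta)$ is within $\sqrt{Ps/\ell}$ of the law in which $\eta$ is independent and uniform. The claim follows because $(\pi,\Pi)$ is a fixed function of this tuple. ∎

**Claim 4.5.** *We have $\mathrm{TV}(\mathcal P_{\mathbf 1},\mathcal P_{\mathbf 0})\le P\Delta$.*

*Proof.* Distinct kinds in $\theta$ have distinct insertion rounds and distinct finite deletion rounds. Given $\pi$, each of the first $2P$ rounds therefore depends on the bits and on $x_p$ for at most one kind $p\in\theta$. Consequently,
$$\mathcal P_x(\pi,\tau)=c(\pi,\tau)\prod_{p\in\theta}\phi_p(\pi,\tau,x_p),\tag{4.3}$$
where $\phi_p$ is the probability, over the bits of kind $p$, that its rounds make the transitions recorded in $\tau$.

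On the support of $\mathcal P_{\mathbf 0}$, put $r_p=\phi_p(\pi,\tau,1)/\phi_p(\pi,\tau,0)$. Then
$$\mathrm{TV}(\mathcal P_{\mathbf 1},\mathcal P_{\mathbf 0})=\mathbb E_{\mathcal P_{\mathbf 0}}\Bigl(1-\prod_pr_p\Bigr)_+\le\sum_p\mathbb E_{\mathcal P_{\mathbf 0}}(1-r_p)_+=\sum_p\mathrm{TV}(\mathcal P_{\mathbf e_p},\mathcal P_{\mathbf 0}).$$
Apply Claim 4.4 and $|\theta|\le P$. ∎

*Proof of Theorem 4.3.* Suppose first that $\mathcal C$ has no survivor. Moving its copies changes $x$ from $\mathbf 1$ to $\mathbf 0$. Round $\infty$ does not involve the unfixed bits, so the answer is a function of $(\pi,\Pi)$. Its law changes by at most $P\Delta$.

Now suppose $\mathcal C$ has a survivor of kind $p$. Moving the other copies changes $x$ from $\mathbf 1$ to $\mathbf e_p$. The answer depends on $(\pi,\Pi)$ and on the bits of kind $p$. By the factorization underlying (4.3), the conditional law of those bits given $(\pi,\Pi)$ is the same in both streams. The law of the answer thus changes by at most
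$$\mathrm{TV}(\mathcal P_{\mathbf 1},\mathcal P_{\mathbf e_p})\le(P+1)\Delta.$$

These bounds hold for every fixing of the other randomness. Summing over classes, the protocol errs with probability at most
$$\frac13+2^{P(P+1)+1}(P+1)\cdot2\sqrt{P/C_P}.$$
This is at most $0.4$ for sufficiently large $C_P$. The legal stream has length $O_P(N^ks+n)$. ∎

### 4.3 Consequences

*Lower bounds in Theorems 1.1 and 1.2.* For Theorem 1.1, take $h=1$ in Theorem 4.1. For part 1 of Theorem 1.2, take $K=1$ and $h=\lfloor n^{d/(k+d)}\rfloor$. For part 3, the variables in the $d$ dummy coordinates encode $n^d$ keys, and padding does not change the modular capturing degree.

For part 2, an $\Omega(n)$ bound always holds. Alice inserts a subset of $\Omega(n)$ variable-disjoint constraints, and Bob pins an assignment violating only the queried one. This solves INDEX.

If $d\ge2$ and $k\ge3$, then $dk/(k+d)\ge6/5$. If $d=k=2$, the polynomial in Lemma 3.2 is constant, so $b$ is the only tuple outside $R$. Then $W_j=\{j\}$, and the same INDEX reduction on the $N^2$ cells with $h=1$ gives $\Omega(n^2)$. ∎

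*Proof of Theorem 1.3.* By the capturing–selection duality of [BSV26, Section 3.4], some $R\in\Gamma$ and $b\notin R$ admit an integer polynomial $q$ of degree $k-\deg_{\mathbb Z}(\Gamma)$ that is positive at $b$ and zero at all other tuples outside $R$.

Take $h=K=1$, $e=q(b)$, and $P$ from Theorem 4.2. The players insert their sets. Bob deletes his sets and inserts $\mathrm{Pin}_{\alpha_j}$. This is a strict-turnstile stream of length $O(n^k)$ with multiplicities at most $P$. By Lemma 3.1, its satisfiability determines whether $f_j=0$. Apply Theorem 4.2. ∎

## 5 Upper bound

**Theorem 5.1 (Main upper bound).** *Let $d=\deg_{\rm mod}(\Gamma)$. An algorithm for $K$-keyed streams uses $O(n^d\operatorname{polylog}(nK/\delta))$ bits and, with probability at least $1-\delta$, recovers $O(n^d)$ active constraints with the same satisfying assignments as the final instance.*

We derive this from a statement about groups.

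**Theorem 5.2 (Generating sets).** *Fix $m\ge2$. Let $a_1,\dots,a_M\in\mathbb Z_m^D$ be vectors computable from their indices in $O(D+\log M)$ space. Suppose a binary stream on $[M]$ ends with the set $E$. An algorithm using $O_m(D\operatorname{polylog}(MD/\delta))$ bits recovers, with probability at least $1-\delta$, at most $D\log m$ indices of $E$ whose vectors generate $\langle a_i:i\in E\rangle$.*

*Proof of Theorem 5.1.* For each $R\in\Gamma$ and $b\notin R$, choose a polynomial $p_{R,b}$ of degree at most $d$ capturing $b$. After rescaling, we may use one common modulus $m$.

Substitute the variables of an $R$-constraint into $p_{R,b}$ and multilinearize. This gives a coefficient vector in $\mathbb Z_m^D$, with $D=O(n^d)$. For each pair $(R,b)$, run Theorem 5.2 on these vectors, with one index for each $R$-constraint and key. Divide the failure probability among these constantly many runs, and return the union of the recovered constraints.

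Suppose $\alpha$ satisfies the returned constraints. Evaluation at $\alpha$ is a homomorphism $\mathbb Z_m^D\to\mathbb Z_m$. In the run for $(R,b)$, it vanishes on the recovered vectors and hence on all active vectors. So no active $R$-constraint receives $b$. This holds for every $(R,b)$, and therefore $\alpha$ satisfies the instance. The converse holds because all returned constraints are active. ∎

Enumerating assignments now decides satisfiability with $O(n)$ further bits. This gives the upper bounds in Theorems 1.1 and 1.2. It remains to prove Theorem 5.2.

### 5.1 Sketching

Set
$$J=\lceil\log M\rceil,\qquad T=J+2,\qquad \varepsilon=\frac1{36T},\qquad Q=(J+1)T,$$
$$\lambda=\Bigl\lceil\log\frac{34Q(M+1)}{\delta}\Bigr\rceil,\qquad g=\frac{12\lambda}{\varepsilon^2},\qquad \ell=\lceil27g\lambda\log m\rceil.$$

For each rate $p\in\{2^{-J},\dots,1/2,1\}$, choose $T$ samples $S\subseteq[M]$, each containing every index with probability $p$. For each of these $Q$ samples, choose uniform bits $r_{i,c}$ and maintain
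$$y_c=\sum_{i\in E\cap S}r_{i,c}\,a_i\qquad(c\in[\ell]).$$
These sums are linear in the updates.

Each sample and each row $(r_{i,c})_i$ uses its own independent seed. Within one sample or row, we require only $\lceil18gD\log m\rceil$-wise independence. The standard polynomial construction stores all seeds in $O_m(D\operatorname{polylog}(MD/\delta))$ bits.

For a subgroup $F$, put $E(F)=\{i\in E:a_i\in F\}$. A *flat over $F$* is a subgroup $F'$ generated by $F$ and some of the $a_i$. For a sample $S$ of rate $p$, define
$$\rho(F'/F)=\log[F':F],\qquad w(F'/F)=p\,|E(F')\setminus E(F)|,\qquad x_S(F'/F)=|S\cap(E(F')\setminus E(F))|.$$
All three quantities are additive along chains of subgroups.

**Lemma 5.3.** *Fix $F$ independently of $S$. With probability at least $1-16\cdot2^{-\lambda}$, every flat $F'$ over $F$ satisfies*
$$|x_S(F'/F)-w(F'/F)|\le\varepsilon\bigl(w(F'/F)+g\,\rho(F'/F)\bigr).\tag{5.1}$$

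*Proof.* We use the following bound [BR94, Lemma 2.3]. If $t\ge4$ is even and $Z$ is a sum of $t$-wise independent $[0,1]$-valued variables with mean $w$, then
$$\Pr[|Z-w|\ge A]\le8\bigl((tw+t^2)/A^2\bigr)^{t/2}.$$

For $F'\ne F$, take $t=2\lambda\lceil\rho\rceil\le4\lambda\rho$ and $A=2\sqrt{tw+t^2}$. Then $A\le\varepsilon w+3t/\varepsilon\le\varepsilon(w+g\rho)$, and the failure probability is at most $8\cdot2^{-2\lambda\lceil\rho\rceil}$.

A flat with $\lceil\rho\rceil=u$ is generated over $F$ by at most $u$ vectors. There are at most $(M+1)^u\le2^{\lambda u}$ such flats. Summing over $u\ge1$ proves the lemma. ∎

### 5.2 Decoding

Call $F$ *$p$-light* if, at rate $p$, every flat over $F$ satisfies $w(F'/F)\le8g\,\rho(F'/F)$.

**Lemma 5.4.** *Fix a $p$-light subgroup $F$ and a sample $S$ of rate $p$ satisfying (5.1) over $F$. With probability at least $1-2\cdot2^{-\lambda}$ over the bits $r_{i,c}$, the set $U=S\cap(E\setminus E(F))$ is the unique smallest set $U'\subseteq[M]$ satisfying*
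$$\sum_{i\in U'}r_{i,c}a_i\equiv y_c\pmod F\qquad\text{for all }c\in[\ell].$$

*Proof.* The set $U$ satisfies these congruences. By lightness and (5.1), we have $x_S(F'/F)\le9g\,\rho(F'/F)$ for every flat over $F$. In particular, $|U|\le9gD\log m$.

Let $U'\ne U$ with $|U'|\le|U|$, and put $u=|U\setminus U'|\ge1$. The vectors indexed by $U\setminus U'$ generate a flat over $F$ with $\rho\ge u/(9g)$. Adding one generator multiplies the order of a subgroup by at most $m$. Hence these vectors contain a sequence of length at least $u/(9g\log m)$ in which each vector lies outside the subgroup generated by $F$ and its predecessors.

The subset sums of this sequence are distinct modulo $F$. Condition on the other bits indexed by $U\triangle U'$; this set is small enough for all its bits to be independent. One congruence then holds for $U'$ with probability at most $2^{-u/(9g\log m)}$, and all $\ell$ hold with probability at most $2^{-3\lambda u}$.

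There are at most $(M+1)^{2u}\le2^{2\lambda u}$ choices of $U'$ for a given $u$. Sum over $u\ge1$. ∎

We next enlarge $F$ so that it stays light when the rate doubles. Let $S_1,\dots,S_T$ be the samples of rate $p$. Put $F_0=F$ and $g_t=g(1+t/T)$. For $t=1,\dots,T$, choose a flat $F_t$ over $F_{t-1}$ that maximizes
$$x_{S_t}(F_t/F_{t-1})-g_t\,\rho(F_t/F_{t-1}).$$
Stop as soon as $F_t=F_{t-1}$.

This procedure needs only the sets recovered in Lemma 5.4. Moreover, $F_t$ is generated over $F_{t-1}$ by sampled active vectors. Otherwise, passing to the subgroup they generate would increase the objective.

**Lemma 5.5.** *Suppose each $S_t$ satisfies (5.1) over $F_{t-1}$. Then the procedure stops at some step $t\le T$, and the resulting subgroup is $2p$-light.*

*Proof.* Write $w_t=w(F_t/F_{t-1})$ and $\rho_t=\rho(F_t/F_{t-1})$. The maximum objective is nonnegative, so (5.1) gives $g_t\rho_t\le w_t+\varepsilon(w_t+g\rho_t)$. It follows that
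$$g\rho_t\le2w_t\qquad\text{and}\qquad g_t\rho_t\le(1+3\varepsilon)w_t.\tag{5.2}$$

Let $t<T$, and suppose step $t+1$ is performed. Since $F_{t+1}$ was also a candidate at step $t$,
$$x_{S_t}(F_{t+1}/F_t)\le g_t\rho_{t+1}.$$
We have $g_t/g_{t+1}\le1-1/(2T)=1-18\varepsilon$. By (5.2), the right-hand side is therefore at most $(1-15\varepsilon)w_{t+1}$.

Now apply (5.1) for $S_t$ to both $F_{t+1}$ and $F_t$ over $F_{t-1}$, and subtract. Using (5.2), we obtain
$$x_{S_t}(F_{t+1}/F_t)\ge(1-3\varepsilon)w_{t+1}-6\varepsilon w_t.$$
The two estimates give $w_{t+1}\le w_t/2$.

If the procedure never stopped, then $w_T\le M/2^{T-1}\le1/2$. But $\rho_T\ge1$ and (5.2) would give $w_T\ge g/2>1/2$. So $F_t=F_{t-1}$ for some $t$.

At that step the maximum objective is zero. Every flat over $F_t$ thus satisfies $x_{S_t}\le2g\rho$, and (5.1) gives $w\le4g\rho$. Doubling the rate doubles $w$, which proves $2p$-lightness. ∎

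*Proof of Theorem 5.2.* The zero subgroup is $2^{-J}$-light. For $p=2^{-J},\dots,1/2$, decode the $T$ samples modulo the current subgroup $F$, and replace $F$ by the subgroup from Lemma 5.5. Keep a list of active indices generating $F$.

At rate one, Lemma 5.4 recovers all of $E\setminus E(F)$. Together with the list, these indices generate the required subgroup. Discarding each index generated by its predecessors leaves at most $D\log m$.

To bound the error, consider the idealized run in which every decoding is correct. Each sample must satisfy (5.1) over at most two subgroups, namely $F$ and $F_{t-1}$. Both are determined by earlier samples. Lemmas 5.3 and 5.4 bound the total failure probability by $34Q\cdot2^{-\lambda}\le\delta$.

The sketches occupy $O(Q\ell D\log m)$ bits. Each subgroup is stored as at most $D\log m$ indices, and the search in Lemma 5.4 is restricted to sets of size at most $9gD\log m$. Membership, subgroup orders, and both searches can be computed by exhaustive enumeration within the stated space. ∎

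## 6 Extension to Larger Domains and Limitations

### 6.1 Upper bounds over finite domains

Over a fixed finite domain, define the modular capturing degree using polynomials in the indicators $\mathbf 1[z_a=c]$. An instance has $O(n^d)$ monomials of degree at most $d$ in these indicators. The proof of Theorem 5.1 applies unchanged, so the $\widetilde O(n^d)$ upper bound holds over every fixed finite domain. Our lower bounds are proved only for the Boolean domain.

### 6.2 Limitations of the lower-bound argument

The simulation in Theorem 4.3 needs the number of labels per cell to be comparable to the memory. A $\Theta(1/\Lambda)$ fraction of its slots can have illegal histories. An algorithm could monitor $\Theta(s/\log n)$ random slots and abort on seeing an illegal update, without affecting its correctness on legal streams. The requirement on $\Lambda$ is therefore necessary for this simulation, up to a logarithmic factor.

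In an unpadded binary stream, we create labels by cloning variables, which accounts for the exponent $dk/(k+d)$. We conjecture that the true exponent is $d$. For the permutation-matrix relation of Section 2.2, our bounds are $\Omega(n^{18/11})$ and $\widetilde O(n^2)$.

## References

- **[AGM12]** K. J. Ahn, S. Guha, A. McGregor. Analyzing graph structure via linear measurements. SODA 2012.
- **[AHLW16]** Y. Ai, W. Hu, Y. Li, D. P. Woodruff. New characterizations in turnstile streams with applications. CCC 2016.
- **[BCG+26]** J. Brakensiek, D. Conlon, V. Guruswami, X. He, J. Nie, M. Sankar, H.-H. H. Yu. Upper bounds for CSP non-redundancy via locally decodable codes. arXiv:2610.38664.
- **[BJKS04]** Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. *JCSS*, 2004.
- **[BK96]** A. A. Benczúr, D. R. Karger. Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time. STOC 1996.
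- **[BPSV26]** J. Brakensiek, A. Putterman, A. Sharma, S. Velusamy. Cores characterize the one-pass streaming complexity of CSPs. arXiv:2610.07455.
- **[BR94]** M. Bellare, J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994.
- **[BSV26]** A. Bandekar, A. Sharma, S. Velusamy. A new characterization of streaming decidability of Boolean CSPs under deletions. arXiv:2611.07309.
- **[CJP20]** H. Chen, B. M. P. Jansen, A. Pieterse. Best-case and worst-case sparsifiability of Boolean CSPs. *Algorithmica*, 2020.
- **[DK20]** J. Dark, C. Konrad. Optimal lower bounds for matching and vertex cover in dynamic graph streams. CCC 2020.
- **[HLY19]** K. Hosseini, S. Lovett, G. Yaroslavtsev. Optimality of linear sketching under modular updates. CCC 2019.
- **[JLY26]** Jiang, Liu, Yu. Turnstile streaming algorithms might (still) as well be linear sketches, for polynomial-length streams. FOCS 2026.
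- **[JP19]** B. M. P. Jansen, A. Pieterse. Optimal sparsification for some binary CSPs using low-degree polynomials. *ACM TOCT*, 2019.
- **[Kar98]** D. R. Karger. Random sampling and greedy sparsification for matroid optimization problems. *Mathematical Programming*, 1998.
- **[KLMMS17]** M. Kapralov, Y. T. Lee, C. Musco, C. Musco, A. Sidford. Single pass spectral sparsification in dynamic streams. *SIAM J. Comput.*, 2017.
- **[KP20]** J. Kallaugher, E. Price. Separations and equivalences between turnstile streaming and linear sketching. STOC 2020.
- **[KPS24]** S. Khanna, A. Putterman, M. Sudan. Code sparsification and its applications. SODA 2024.
- **[Kuc25]** Kuchlous, 2025, Theorem 5.1.3, as cited in [BSV26].
- **[LNW14]** Y. Li, H. L. Nguyen, D. P. Woodruff. Turnstile streaming algorithms might as well be linear sketches. STOC 2014.
- **[Raz92]** A. A. Razborov. On the distributional complexity of disjointness. *Theoretical Computer Science*, 1992.
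- **[SV26]** A. Sharma, S. Velusamy. Characterizing streaming decidability of CSPs via non-redundancy. ESA 2026; arXiv:2604.21922.
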